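\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\dsh}{{\#\#}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sh}{Sh}

\title{An elementary proof of the\\ Handel--Mosher alternative in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgroup of $\Out(F_n)$, finitely generated or not, either contains a fully
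irreducible element or virtually fixes the conjugacy class of a proper,
nontrivial free factor. We prove this using Whitehead's cut vertex argument and
the Baire category theorem. The proof needs no train track maps,
$\mathbb R$-trees, hyperbolic complexes or surface theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be the set of conjugacy classes of proper, nontrivial free factors of
the free group $F_n$. A subgroup $H<\Out(F_n)$ is \emph{fully irreducible} if
all of its orbits in $X$ are infinite; equivalently, no finite index subgroup of
$H$ preserves a proper, nontrivial free factor system. An element
$\phi\in\Out(F_n)$ is \emph{fully irreducible} if it has no periodic point
in~$X$.

\begin{theorem}[Handel--Mosher \cite{HM09}, Horbez \cite{Hor16}]\label{thm:main}
If $H<\Out(F_n)$ is fully irreducible, then so is some element of $H$.
\end{theorem}

\paragraph{Comparison with earlier proofs.}
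Theorem~\ref{thm:main} is the free group version of a theorem of Ivanov on
mapping class groups \cite{Iva92}. The proof by Handel and Mosher
\cite{HM09,HM20}, which covers finitely generated subgroups, uses the Kolchin
theorem of \cite{BFH05}, completely split relative train tracks and weak
attraction theory.

Horbez \cite{Hor16} found a short proof that covers all subgroups, later
extended to free products in \cite{GH22}. It is a deduction from several deep
theorems: the hyperbolicity of the free factor complex \cite{BF14}, the
description of its boundary \cite{BR15,Ham12}, Reynolds' structure theory of
very small trees \cite{Rey12}, and the description of stabilizers of free
$\mathbb R$-tree actions \cite{KL11} and of arational foliations on surfaces.
(It also shows that $H$ is virtually cyclic or contains two fully irreducible
elements generating a rank two free group. We do not pursue that refinement.)

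The proof given here uses none of these results, and it has no separate case for
surfaces or for polynomial growth. Everything that we quote is listed as a
``Fact'' in Section~\ref{sec:prelim}: compactness, free factor supports, bounded
cancellation, Neumann's covering lemma, virtual torsion freeness of $\Out(F_n)$,
and Baire's theorem.

\subsection*{Plan of the paper and of the proof of Theorem~\ref{thm:main}}

Section~\ref{sec:cuts} introduces \emph{thin} laminations, those for which the
complement of some point of $\bdy F_n$ splits into two open sets that no leaf
joins. Limits of proper free factors are thin. Our one geometric tool is
Lemma~\ref{lem:unfold}, which unfolds the rose along a thin lamination until a
long arc appears. It implies that a thin lamination contains at most one filling
minimal lamination.

Section~\ref{sec:singular} treats the case in which $H$ preserves a thin,
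filling, minimal lamination. By counting singular leaves we show that $H$ then
acts on $X$ with finite stabilizers.

Section~\ref{sec:pingpong} studies limits along an ultrafilter $p$ on $H$. Say
that $\phi$ \emph{erases} a word if the images of the lines through that word
have no edge in common. The words erased by $p$-almost every $\phi$ define a
thin lamination $E(p)$. Call $p$ \emph{divergent} if every nontrivial conjugacy
class in a proper free factor becomes long along $p$. For such $p$, a class in a
proper free factor is lengthened by almost every $\phi$ unless it runs close to
a minimal sublamination of $E(p)$ (Proposition~\ref{prop:expand}). A ping-pong
argument turns this into a criterion for full irreducibility.

Section~\ref{sec:finding} supplies the ultrafilter to which the criterion is
applied.

\begin{proposition}\label{prop:generic}
If $n\ge 2$ and $H<\Out(F_n)$ is fully irreducible, then there is a divergent
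ultrafilter $p$ on $H$ such that $E(p)$ contains exactly one minimal lamination
$\Lambda^-$, $E(p^{-1})$ contains exactly one minimal lamination $\Lambda^+$,
and both $\Lambda^-$ and $\Lambda^+$ fill.
\end{proposition}

\noindent
If some $H$-translate of $\Lambda^+$ differs from $\Lambda^-$, the criterion
applies. Otherwise $H$ preserves $\Lambda^+$, and Section~\ref{sec:singular}
applies.

\paragraph{Sources of the ideas.}
Unfolding at a cut vertex goes back to Whitehead \cite{Whi36}; versions for
graphs and trees appear in \cite{Wil18,GH19}, and cut points in the boundary are
studied in \cite{CM11}. The operation $\Phi_\dsh$ and its formal properties come
from \cite[Section~7.1]{HM09}. The case $m=2$ of Corollary~\ref{cor:allbutone}
is a variant of \cite[Proposition~8.1]{HM09}, which is also proved with a long
edge. We reprove what we need of these. Section~\ref{sec:singular} has
precedents in the connected Whitehead graphs of \cite{BFH97} and in the
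finiteness of singular leaves for laminations dual to trees \cite{CH14,CHR15}.
The strategy of Section~\ref{sec:finding}, to attach a canonical finite set of
free factors to each bad limit point, is that of Horbez \cite{Hor16}, following
Kaimanovich and Masur \cite{KM96}. We apply it to different limit objects, with
Baire category in place of a stationary measure.

\section{Preliminaries}\label{sec:prelim}

When $n\le1$ the set $X$ is empty and there is nothing to prove, so let $n\ge2$.

\subsection{Lines, laminations and free factors}

\paragraph{Lines and words.}
Fix a basis $a_1,\dots,a_n$ of $F_n$, with Cayley tree $T_0$. A \emph{marked
graph} is a finite connected graph $G$ without valence one vertices, together
with an identification of $\pi_1G$ with $F_n$. Its \emph{arcs} are the paths
into which it is divided by the vertices of valence at least three; there are at
most $3n-3$ of them. The ends of its universal cover are identified with
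$\bdy F_n$.

A \emph{line} is an unordered pair $\eta\eta'$ of distinct points of $\bdy F_n$.
It is realized as a geodesic in the universal cover of each marked graph $G$,
and hence as a path in $G$. By default we realize lines in $T_0$. A
\emph{segment} is a finite geodesic edge path $s$ in $T_0$ of length $|s|\ge1$.
Read in either direction it spells a reduced word. The \emph{words} of a set of
lines are the words spelled by their segments. The words of a nontrivial
conjugacy class $c$ are those of its axes, and $\|c\|$ is its translation length
in $T_0$.

\paragraph{Laminations.}
A \emph{lamination} is a closed, $F_n$-invariant set of lines, called its
\emph{leaves}. A line is a leaf if and only if all of its words are words of the
lamination. A nonempty lamination is \emph{minimal} if it properly contains no
nonempty lamination. The set of lines through a vertex is compact, which gives
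the following standard statements.

\begin{fact}\label{fact:compact}
\begin{enumerate}
\item If an infinite set of reduced words is closed under inversion and passage
to subwords, then it contains all the words of some line. In particular,
disjoint laminations share only finitely many words.
\item Every nonempty lamination contains a minimal one.
\item Let $\Lambda$ be minimal. If $w$ is a word of $\Lambda$, then every long
enough word of $\Lambda$ contains $w^{\pm1}$. If one leaf crosses a given edge
of a marked graph, then all leaves cross it, with bounded gaps.
\end{enumerate}
\end{fact}

\paragraph{Free factor systems.}
For a free factor $A$, let $L(A)$ be the lamination consisting of all translates
of lines with both ends in $\bdy A$. A \emph{free factor system} is a set
$\A=\{[A_1],\dots,[A_k]\}$ with $F_n=A_1*\dots*A_k*B$ and each $A_i$ nontrivial.
It is \emph{proper} unless it equals $\{[F_n]\}$, and it \emph{carries} the
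lines of $L(A_1)\cup\dots\cup L(A_k)$. Write $\A\sqsubset\A'$ if each member of
$\A$ is conjugate into a member of $\A'$.

\begin{fact}[{\cite[Section~2.6]{BFH00}}]\label{fact:support}
Strictly increasing chains of free factor systems have bounded length. Each set
of lines $Y$ is carried by a unique $\sqsubset$-smallest free factor system
$\supp(Y)$. The support of a single line, and hence of a minimal lamination, has
exactly one member.
\end{fact}

We say that $Y$ \emph{fills} if $\supp(Y)=\{[F_n]\}$. A proper subgraph of a
marked graph determines a proper free factor system, so a filling set of lines
crosses every edge of every marked graph. A nontrivial element or conjugacy
class is \emph{separable} if it lies in a proper free factor. The support of its
axis is then a point of $X$. Consequently, if $H$ is fully irreducible then
every separable class has an infinite $H$-orbit.

\subsection{Erased words}

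We write $\Phi,\Psi\in\Aut(F_n)$ for representatives of $\phi,\psi\in\Out(F_n)$.
Automorphisms act on $\bdy F_n$, and so on lines. For a segment $s$ put
\[
\Phi_\dsh(s)=\bigcap\,\{\Phi(\ell): \ell \text{ is a line containing } s\}.
\]
This is a segment, a vertex, or empty. Since
$\Phi_\dsh(\gamma s)=\Phi(\gamma)\Phi_\dsh(s)$ for $\gamma\in F_n$, its number
of edges depends only on $\phi$ and on the word $w$ spelled by $s$. We denote
this number by $|s|_\phi$ or $|w|_\phi$. If it is zero then $\phi$ \emph{erases}
$s$ and $w$; otherwise they \emph{survive}~$\phi$.

\begin{fact}[Bounded cancellation; \cite{Coo87}, {\cite[Lemma~2.3.1]{BFH00}}]
\label{fact:bcc}
For each $\Phi$ there is a constant $D$ such that for all $x\neq y$ in $F_n$,
the set $\Phi_\dsh([x,y])$ contains all of $[\Phi(x),\Phi(y)]$ except for at
most $D$ edges at each end.
\end{fact}

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
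\item If $s\subset t$ then $\Phi_\dsh(s)\subset\Phi_\dsh(t)$. If
$t\subset\Phi_\dsh(s)$ then $\Psi_\dsh(t)\subset(\Psi\Phi)_\dsh(s)$.
\item If two segments $s,s'$ of a line have no common edge, then neither do
$\Phi_\dsh(s)$ and $\Phi_\dsh(s')$. Hence $|t|_\phi\ge m$ whenever $t$ contains
$m$ edge-disjoint segments that survive $\phi$.
\item For fixed $\phi$, all long enough words survive $\phi$. Each segment of a
line $\Phi(\ell)$ lies in $\Phi_\dsh(s)$ for some segment $s$ of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the definition, and (3) from Fact~\ref{fact:bcc}. For (2),
let the line run from $\eta$ through $s$ and then $s'$ to $\eta'$. Choose a ray
that leaves it at a vertex between $s$ and $s'$, and let $\zeta$ be the end of
this ray. Then $s\subset\eta\zeta$ and $s'\subset\zeta\eta'$. A common edge of
$\Phi_\dsh(s)$ and $\Phi_\dsh(s')$ would therefore separate any two of
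$\Phi(\eta)$, $\Phi(\zeta)$, $\Phi(\eta')$. But an edge has only two sides.
\end{proof}

\subsection{Groups and ultrafilters}

\begin{fact}[\cite{Neu54}]\label{fact:neumann}
No group is a finite union of cosets of infinite index subgroups.
\end{fact}

\begin{fact}[\cite{BT68}]\label{fact:torsion}
$\Out(F_n)$ has a torsion free subgroup of finite index. Hence each infinite
subgroup contains an element of infinite order.
\end{fact}

The ultrafilters on a group $H$ form a compact Hausdorff space $\beta H$, in
which the sets $\{p: Y\in p\}$, for $Y\subset H$, are a basis of clopen sets. A
property holds for \emph{$p$-almost every} $\phi$ if the set where it holds
belongs to $p$. Finitely many such properties hold simultaneously almost
everywhere, and each property either holds almost everywhere or fails almost
everywhere. For $\theta,\psi\in H$, the bijections $\phi\mapsto\theta\phi\psi$
and $\phi\mapsto\phi^{-1}$ induce homeomorphisms $p\mapsto\theta p\psi$ and
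$p\mapsto p^{-1}$ of $\beta H$.

\begin{fact}[Baire; {\cite[Section~8]{Kec95}}]\label{fact:baire}
In a compact Hausdorff space, no nonempty open set is meager, and every Borel
set differs from an open set by a meager set.
\end{fact}

\section{Cuts and unfolding}\label{sec:cuts}

In this section we define thin laminations, give a finitary test for thinness,
and show that thin laminations can be unfolded indefinitely.

\begin{definition}
A \emph{cut} at $\xi\in\bdy F_n$ is a partition of $\bdy F_n-\{\xi\}$ into two
nonempty open sets $U,U'$. A line \emph{respects} the cut if none of its
translates has one end in $U$ and the other in $U'$. A lamination is \emph{thin}
if there is a cut that all of its leaves respect.
\end{definition}

Consider a cut $(U,U')$ at $\xi$, and the universal cover of a marked graph.
Each vertex $v$ has a \emph{parent}, its neighbor in the direction of $\xi$, and
at least one \emph{child}. The \emph{shadow} $\Sh(v)$ is the set of $\eta\ne\xi$
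such that the line $\eta\xi$ contains $v$. It is compact and open, and it is
partitioned by the shadows of the children of $v$. Call $v$ \emph{mixed} if
$\Sh(v)$ meets both $U$ and $U'$. Mixed vertices exist, and the parent of a
mixed vertex is mixed. Moreover,
\begin{equation}\label{eq:mixed}
\text{each vertex has only finitely many mixed descendants.}
\end{equation}
Otherwise there would be a descending ray of mixed vertices, and its end would
be a point other than $\xi$ in the closures of both $U$ and $U'$.

Call a clopen set $C\subset\bdy F_n$ \emph{proper} if
$C\ne\emptyset,\bdy F_n$. A word \emph{crosses} $C$ if it is spelled by a
segment $s$ such that every line containing $s$ has exactly one end in $C$. For
an edge $e$ of $T_0$, let $C_e$ be the set of ends on one side of $e$. We will
use two examples.
\begin{itemize}
\item[(A)] If $A$ is a proper free factor, then some proper clopen set is
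crossed by no word of $L(A)$. Indeed, extend a basis of $A$ to a basis of $F_n$,
and in the resulting Cayley tree take the ends on one side of an edge labelled
by a new basis element.
\item[(E)] No word erased by $\phi$ crosses $\Phi^{-1}(C_e)$. Indeed, if every
line containing $s$ has exactly one end in this set, then
$e\subset\Phi_\dsh(s)$.
\end{itemize}

\begin{lemma}\label{lem:thin}
Let $L$ be a lamination. Suppose that for each $k$ there is a proper clopen set
$C_k$ crossed by no word of $L$ of length at most $k$. Then $L$ is thin.
\end{lemma}

\begin{proof}
After deleting any one point, $C_k$ and its complement form a cut. Define the
\emph{height} of a mixed vertex of $T_0$ to be its greatest distance to a mixed
descendant, which is finite by \eqref{eq:mixed}. Take a mixed vertex of height
at least $k$ and a farthest mixed descendant $v_0$. If $v_1,v_2,\dots$ are the
successive ancestors of $v_0$, then $v_j$ has height exactly $j$ for $j\le k$.
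Translate $C_k$ and the deleted point so that $v_0=1$.

For $j\le k$, no descendant of $v_j$ at distance $j+1$ is mixed. So for fixed
$j$ there are only finitely many possibilities for $v_j$, $v_{j+1}$ and
$C_k\cap\Sh(v_j)$. After passing to a diagonal subsequence, for each $j$ these
data are independent of $k$ for large $k$. The limiting vertices $v_j$ form a
ray, with end $\xi$ say, and their shadows increase to $\bdy F_n-\{\xi\}$. The
limiting sets $C_k\cap\Sh(v_j)$ and $\Sh(v_j)-C_k$ increase to open sets $U$ and
$U'$. These form a cut at $\xi$, being nonempty because $v_0$ is mixed.

Suppose that a leaf of $L$ joins $U$ to $U'$. Both of its ends lie in some
$\Sh(v_j)$. It therefore has a segment $s$ such that every line containing $s$
joins $U\cap\Sh(v_j)$ to $U'\cap\Sh(v_j)$. The word spelled by $s$ crosses $C_k$
for all large $k$ in the subsequence, a contradiction.
\end{proof}

\begin{lemma}[Unfolding]\label{lem:unfold}
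For each cut there are marked graphs $G_k$, $k\ge0$, with universal covers
$T_k$, and equivariant maps $f_k\colon T_k\to T_0$ taking edges to edges, such
that $G_k$ has $n+k$ edges and $f_k$ is injective on every line that respects
the cut. In particular, the length of the longest arc of $G_k$ tends to
infinity.
\end{lemma}

\begin{proof}
Let $G_0$ be the rose $T_0/F_n$, and suppose that $G_k$ has been constructed. By
\eqref{eq:mixed} there is a mixed vertex $v\in T_k$ with no mixed child. Let $e$
be the edge from $v$ to its parent. Each other direction at $v$ leads to a child
whose shadow lies in $U$ or in $U'$, and both types occur. We use the same names
for the images of $v$, $e$ and these directions in $G_k$.

To form $G_{k+1}$, replace $v$ by two vertices $u,u'$, giving the directions of
type $U$ to $u$ and those of type $U'$ to $u'$. Replace $e$ by two edges that
start at $u$ and $u'$ respectively and that both end where $e$ ends. (If $e$ is
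a loop, its terminal direction has a type, which says where it ends.) No vertex
of valence one is created. Folding the two new edges together gives back $G_k$,
and this fold is a homotopy equivalence because $u\ne u'$. It marks $G_{k+1}$
and lifts to a map $T_{k+1}\to T_k$, whose composition with $f_k$ is $f_{k+1}$.

A line that respects the cut never turns in $G_k$ from a direction of type $U$
to one of type $U'$. It therefore lifts edge by edge to $G_{k+1}$: at each
crossing of $e$, choose the copy of $e$ according to the type of the adjacent
direction at $v$. Hence $T_{k+1}\to T_k$ is injective on this line.
\end{proof}

Through $f_k$ the oriented edges of $G_k$ are labelled by letters
$a_i^{\pm1}$. A line that respects the cut spells the same bi-infinite word in
$G_k$ as it does in $T_0$.

\begin{corollary}\label{cor:allbutone}
If a thin lamination contains distinct minimal laminations
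$\Lambda_1,\dots,\Lambda_m$, then the union of some $m-1$ of them does not fill.
In particular, it contains at most one filling minimal lamination.
\end{corollary}

\begin{proof}
The $\Lambda_i$ are disjoint, so for some $r$ no two of them share a word of
length $r$. Take $G_k$ with an arc of length at least $r$. At most one
$\Lambda_i$ crosses this arc.
\end{proof}

\begin{corollary}\label{cor:return}
Let $\Lambda$ be thin and minimal. For each $r$ there are a segment $s$ with
$|s|\ge r$ and a separable $\gamma\in F_n$ such that $s$ and $\gamma s$ lie on a
common leaf of $\Lambda$.
\end{corollary}

\begin{proof}
If $\Lambda$ does not fill, then some leaf lies in the minimal subtree of a
proper free factor $A$. This subtree has finitely many $A$-orbits of segments of
length $r$, so two distinct such segments of the leaf are in the same orbit.

If $\Lambda$ fills, take $G_k$ with an arc $d$ of length at least $r$. Let
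$\tilde d$ and $\gamma\tilde d$ be consecutive lifts of $d$ along a leaf in
$T_k$. If the leaf crosses them in the same direction, then $\gamma$ is
represented by a loop that crosses $d$ exactly once, so $\gamma$ belongs to a
basis. Otherwise the part of the leaf between them projects to a loop that
represents $\gamma$ and does not cross $d$. In both cases $\gamma$ is separable,
and we take $s=f_k(\tilde d)$.
\end{proof}

\section{Singular leaves and invariant laminations}\label{sec:singular}

Throughout this section we work under the following hypothesis.
\begin{description}
\item[Standing Assumption:] $\Lambda$ is a thin, filling, minimal lamination,
and it is preserved by a fully irreducible subgroup $H<\Out(F_n)$.
\end{description}
The goal is Proposition~\ref{prop:stab}, which says that $H$ acts on $X$ with
finite stabilizers. The basis of $F_n$ is arbitrary. Fix any cut $(U,U')$ that
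$\Lambda$ respects, at $\xi$ say, and let $G_k$ be given by
Lemma~\ref{lem:unfold}.

\paragraph{Long and short arcs.}
Every leaf crosses every arc of $G_k$, so each arc spells a word of $\Lambda$.
Pass to a subsequence in which all the $G_k$ are subdivisions of one graph $G$
whose edges are the arcs, and in which each oriented arc $d$ is of one of two
kinds. Either $d$ is \emph{short}, and spells a word independent of $k$; or $d$
is \emph{long}, and spells words that converge to an infinite word $\omega(d)$.
At least one arc is long. Let $B\subset G$ be the union of the vertices and the
short arcs.

The subpaths of leaves that lie in $B$ have length bounded independently of $k$.
Otherwise, by compactness, some bi-infinite path in $B$ would spell a leaf, and
that leaf would cross no long arc.

Define a \emph{passage} of $G_k$ to be a subpath $\bar d\beta d'$ of a leaf,
where $d,d'$ are long arcs, $\bar d$ is the reverse of $d$, and $\beta$ is a
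possibly trivial path in $B$. There are finitely many possible passages, so we
may assume that the set of passages is independent of $k$. Letting $k\to\infty$,
and writing $\beta$ also for the word it spells, we see that
\begin{equation}\label{eq:passage}
\text{if $\bar d\beta d'$ is a passage, then
$\omega(d)^{-1}\beta\,\omega(d')$ spells a leaf of $\Lambda$.}
\end{equation}

Note also that $F_n$ acts freely on the set of ends of leaves. If $\gamma\ne1$
fixed such an end, then its axis would be a leaf, since $\Lambda$ is closed. The
circuit representing $\gamma$ in $G_k$ would then have length $\|\gamma\|$ for
all $k$, and yet cross every long arc.

\medskip
A leaf is \emph{singular} if it shares an end with another leaf.

\begin{lemma}\label{lem:singular}
$\Lambda$ has only finitely many $F_n$-orbits of singular leaves.
\end{lemma}

\begin{proof}
Say that two distinct leaves $\eta\eta_1$ and $\eta\eta_2$ form a \emph{good
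tripod} if the line $\eta_1\eta_2$ also respects the cut. Then $f_k$ is
injective on all three lines, so it maps their union in $T_k$ isomorphically to
their union in $T_0$. In $T_k$ each of the three legs starts at a vertex of
valence at least three, follows a path $\beta$ of bounded length over $B$, and
then crosses a long arc $d$. For each leg the same pair $(\beta,d)$ occurs for
infinitely many $k$, so the leg spells $\beta\,\omega(d)$. There are finitely
many such infinite words, and hence finitely many orbits of good tripods.

Suppose that $\eta\eta_1$ and $\eta\eta_2$ do not form a good tripod. After
renumbering, $\gamma\eta_1\in U$ and $\gamma\eta_2\in U'$ for some
$\gamma\in F_n$. Since both leaves respect the cut, $\gamma\eta=\xi$. So a
singular leaf that is in no good tripod has a translate ending at $\xi$. If
$\eta=\xi$ then $\gamma=1$ by freeness. Thus any two leaves from $\xi$ to $U$
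form a good tripod, as do any two leaves from $\xi$ to $U'$. It follows that at
most two orbits of singular leaves are in no good tripod.
\end{proof}

A \emph{chain} of length $m$ from $\eta_0$ to $\eta_m$ is a sequence of leaves
$\eta_0\eta_1,\eta_1\eta_2,\dots,\eta_{m-1}\eta_m$.

\begin{lemma}\label{lem:chain}
If $\gamma$ is separable and $\eta$ is an end of a leaf, then no chain joins
$\eta$ to $\gamma\eta$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the graph whose edges are the singular leaves and whose vertices
are their ends. The group $F_n$ acts freely on $\Delta$, and the quotient is
finite by Lemma~\ref{lem:singular}.

Let $Y_m$ be the set of conjugacy classes of those $\gamma\ne1$ for which a
chain of length at most $m$ joins some end $\eta$ of a leaf to $\gamma\eta$. A
shortest such chain consists of singular leaves: consecutive leaves are
distinct, and if there is just one leaf $\ell$ then it shares an end with
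$\gamma\ell\ne\ell$. The chain therefore projects to a loop of length at most
$m$ in $\Delta/F_n$, and this loop determines $[\gamma]$. So $Y_m$ is finite.
It is also $H$-invariant, so it contains no separable class.
\end{proof}

\begin{lemma}\label{lem:connected}
\begin{enumerate}
\item Every nonempty lamination whose leaves respect the cut contains $\Lambda$.
\item For each $r$ there is a segment $s$ with the following property. For each
$\gamma\in F_n$ there are segments $s=s_0,s_1,\dots,s_m=\gamma s$ of length at
least $r$, any two consecutive ones lying on a common leaf of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and a component $\wt B$ of the preimage of $B$ in $T_k$. Since $B\ne G$,
each nontrivial element of $\Stab(\wt B)<F_n$ is separable. Let $W$ be the graph
whose vertices are the long arcs of $T_k$ that leave $\wt B$, two of them being
adjacent if some leaf contains both. We show that $W$ is connected and that
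$\wt B$ is finite.

To a vertex $d$ of $W$, with initial point $x\in\wt B$, assign the end
$f_k(x)\,\omega(d)\in\bdy F_n$. This assignment is $\Stab(\wt B)$-equivariant.
By \eqref{eq:passage} it takes adjacent vertices to the two ends of a leaf, and
no vertex is isolated since $\Lambda$ fills. By Lemma~\ref{lem:chain},
therefore, $\Stab(\wt B)$ permutes the components of $W$ freely.

Suppose that $W$ has a component $W_0\ne W$. Attach a new edge $[b,z]$ at a
vertex $b$ of $\wt B$, and move the initial points of the arcs of $W_0$ to $z$.
Do the same at all translates; this is consistent because the
$\Stab(\wt B)$-translates of $W_0$ are disjoint. We obtain a tree with a free,
cocompact action of $F_n$. Collapsing everything but the long arcs gives the
same tree as it does for $T_k$, so each leaf crosses the same long arcs as
before. Thus no leaf crosses $[b,z]$. But both sides of $[b,z]$ are infinite,
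since one contains $W_0$ and the other contains the rest of $W$. So $[b,z]$ lies
in the minimal subtree, and $\Lambda$ misses an edge of a marked graph. This
contradicts that $\Lambda$ fills.

Hence $W$ is connected. It follows that $\Stab(\wt B)$ is trivial, so $\wt B$ is
finite.

Every line therefore crosses a long arc of every $G_k$. If it respects the cut,
it has arbitrarily long words in common with $\Lambda$. So a nonempty lamination
of such lines meets $\Lambda$, by Fact~\ref{fact:compact}(1), and then contains
$\Lambda$ by minimality. This proves (1).

Since all the graphs $W$ are connected, any two long arcs of $T_k$ are joined by
a sequence of long arcs in which consecutive terms lie on a common leaf. To get
(2), choose $k$ so that all long arcs have length at least $r$, and apply $f_k$.
\end{proof}

\begin{proposition}\label{prop:stab}
Under the Standing Assumption, the stabilizer $K<H$ of each $[A]\in X$ is
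finite.
\end{proposition}

\begin{proof}
Choose the basis so that $A<\langle a_1,\dots,a_{n-1}\rangle$, and let $e$ be an
edge of $T_0$ labelled $a_n$.

We claim that for some $r$, every word of $\Lambda$ of length $r$ survives every
element of $K$. If not, then by Fact~\ref{fact:compact}(3), for each $k$ some
$\phi\in K$ erases all words of $\Lambda$ of length at most $k$. By (E) none of
these words crosses $\Phi^{-1}(C_e)$. No word of $L(A)$ crosses it either,
because $\Phi$ preserves $L(A)$ and no leaf of $L(A)$ contains $e$. By
Lemma~\ref{lem:thin} some cut is respected by $\Lambda\cup L(A)$. Applying
Lemma~\ref{lem:connected}(1) to that cut gives $\Lambda\subset L(A)$. Since
$\Lambda$ fills, this proves the claim.

Next let $t$ be a segment of a leaf, and let $\phi\in K$. Then $\Phi_\dsh(t)$
lies in a leaf, so each of its subsegments of length $r$ survives $\phi^{-1}$.
By Lemma~\ref{lem:sharp}(1), $(\Phi^{-1})_\dsh$ takes these subsegments into
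$\mathrm{Id}_\dsh(t)=t$. By Lemma~\ref{lem:sharp}(2), an edge-disjoint family of
them has at most $|t|$ members. Hence
\begin{equation}\label{eq:bound}
|t|_\phi< r(|t|+1).
\end{equation}

Take $s$ as in Lemma~\ref{lem:connected}(2), and for each basis element $a_i$
fix a sequence $s=s_0,\dots,s_m=a_is$. Let $t_j$ be a segment of a leaf that
contains $s_{j-1}$ and $s_j$. For $\phi\in K$ each $\Phi_\dsh(s_j)$ is nonempty,
so the union of the segments $\Phi_\dsh(t_j)$ is connected. By \eqref{eq:bound}
its diameter is bounded independently of $\phi$. If $x$ is a vertex of
$\Phi_\dsh(s)$, then this union contains both $x$ and $\Phi(a_i)x$. So the
elements $x^{-1}\Phi(a_i)x$, $1\le i\le n$, have word lengths bounded
independently of $\phi$. They determine $\phi$, so $K$ is finite.
\end{proof}

\section{Ping pong on separable conjugacy classes}\label{sec:pingpong}

In this section $H$ is any subgroup of $\Out(F_n)$ and $p$ is an ultrafilter on
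$H$. We find a condition under which $p$-almost every element is fully
irreducible.

\subsection{The erased lamination}

\begin{definition}
The \emph{erased lamination} $E(p)$ is the set of lines each of whose words is
erased by $p$-almost every $\phi$. We say that $p$ is \emph{divergent} if for
any two separable classes $c,c'$, possibly equal, we have $\phi(c)\ne c'$ for
$p$-almost every $\phi$. Equivalently, $\|\phi(c)\|\to\infty$ along $p$ for each
separable class $c$.
\end{definition}

The divergent ultrafilters form a closed subset of $\beta H$ that is invariant
under $p\mapsto\theta p\psi$ and $p\mapsto p^{-1}$.

\begin{lemma}\label{lem:E}
The lamination $E(p)$ is thin. If $\Lambda$ is minimal and $\theta,\psi\in H$,
then $\Lambda\subset E(\theta p\psi)$ if and only if
$\psi(\Lambda)\subset E(p)$.
\end{lemma}

\begin{proof}
The finitely many words of $E(p)$ of length at most $k$ are erased by a common
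$\phi$. So $E(p)$ is thin by (E) and Lemma~\ref{lem:thin}.

Suppose that $\psi(\Lambda)\not\subset E(p)$, so that some word $w$ of
$\psi(\Lambda)$ survives almost every $\phi$. Choose $m$ so that all words of
length $m$ survive $\theta$. Choose a segment $t$ of a leaf of $\psi(\Lambda)$
that contains $m$ disjoint copies of $w^{\pm1}$, and a segment $s$ of a leaf of
$\Lambda$ with $t\subset\Psi_\dsh(s)$. By Lemma~\ref{lem:sharp}, for almost
every $\phi$ we have $|t|_\phi\ge m$, and so $s$ survives $\theta\phi\psi$. Thus
$\Lambda\not\subset E(\theta p\psi)$. The converse follows by applying this with
$\theta^{-1}$ and $\psi^{-1}$ to the ultrafilter $\theta p\psi$.
\end{proof}

\begin{proposition}\label{prop:expand}
If $p$ is divergent then $E(p)$ is nonempty. Moreover, if $w$ is a word of every
minimal sublamination of $E(p)$, then $p$-almost every $\phi$ has the following
property: $w$ is a word of every separable class $c$ with
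$\|\phi(c)\|\le\|c\|$.
\end{proposition}

\begin{proof}
Call a word $u$ \emph{stretched} if $|u|_\phi\to\infty$ along $p$. We first show
that every thin minimal lamination $\Lambda\not\subset E(p)$ has a stretched
word. Some word of $\Lambda$ survives almost every $\phi$, so by minimality all
words of $\Lambda$ of some length $r$ do. Take $s$ and $\gamma$ from
Corollary~\ref{cor:return}, and let $t$ be a segment of a leaf containing $s$
and $\gamma s$. For almost every $\phi$ there is a vertex $x\in\Phi_\dsh(s)$,
and then $\Phi_\dsh(t)$ contains both $x$ and $\Phi(\gamma)x$. So
$|t|_\phi\ge\|\Phi(\gamma)\|$, which tends to infinity because $\gamma$ is
separable.

Now suppose that for almost every $\phi$ we are given a separable class $c_\phi$
with $\|\phi(c_\phi)\|\le\|c_\phi\|$. Consider the words that are words of
$c_\phi$ for almost every $\phi$. They form a nonempty set, closed under
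inversion and passage to subwords, in which each word extends on both sides. So
they are the words of a nonempty lamination $Z$. For each $k$, the words of $Z$
of length at most $k$ are exactly those of $c_\phi$, for almost every $\phi$.
Hence $Z$ is thin, by (A) and Lemma~\ref{lem:thin}.

We claim that $Z$ contains a minimal sublamination of $E(p)$. Suppose not. Then
every minimal sublamination of $Z$ has a stretched word, so the lamination
formed by the leaves of $Z$ with no stretched word is empty. By
Fact~\ref{fact:compact}(1), all words of $Z$ of some length $r$ are stretched.
We may therefore choose $\phi$ so that $|u|_\phi>r$ for every word $u$ of
$c=c_\phi$ of length $r$. Let $\gamma$ represent $c$, and divide its axis into
consecutive segments $s_i$, $i\in\Z$, of length $r$. These fall into $\|c\|$
orbits under $\gamma^r$. The segments $\Phi_\dsh(s_i)$ lie on the axis of
$\Phi(\gamma)$ and are edge-disjoint by Lemma~\ref{lem:sharp}(2). Counting edges
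modulo $\Phi(\gamma)^r$ gives
\[
r\,\|\phi(c)\|\ \ge\ \sum_{i=1}^{\|c\|}|s_i|_\phi\ >\ r\,\|c\|,
\]
a contradiction that proves the claim.

Taking $c_\phi=\phi^{-1}[a_1]$ shows that $E(p)$ is nonempty. If the second
assertion failed, then for almost every $\phi$ we could choose $c_\phi$ so that
$w$ is not one of its words. Then $w$ would not be a word of $Z$, contrary to
the claim.
\end{proof}

\subsection{A criterion for full irreducibility}

\begin{proposition}\label{prop:criterion}
Let $p$ be divergent. Suppose that $E(p)$ and $E(p^{-1})$ contain unique minimal
laminations $\Lambda^-$ and $\Lambda^+$ respectively, that both fill, and that
$\Lambda^-\ne\Lambda^+$. Then $p$-almost every $\phi$ is fully irreducible.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:allbutone}, $\Lambda^-\cup\Lambda^+$ is not thin. By
Lemma~\ref{lem:thin} there is a $k$ such that every proper clopen set is crossed
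by a word of $\Lambda^-\cup\Lambda^+$ of length at most $k$. Choose a word
$w^\pm$ of $\Lambda^\pm$ that contains, up to inversion, all words of
$\Lambda^\pm$ of length at most $k$. By (A),
\begin{equation}\label{eq:notboth}
\text{there is no $[A]\in X$ such that $w^-$ and $w^+$ are both words of
$L(A)$.}
\end{equation}
Apply Proposition~\ref{prop:expand} to $p$ and to $p^{-1}$. For $p$-almost every
$\phi$, all separable classes $c$ satisfy:
\begin{itemize}
\item[$(-)$] if $\|\phi(c)\|\le\|c\|$ then $w^-$ is a word of $c$;
\item[$(+)$] if $\|\phi^{-1}(c)\|\le\|c\|$ then $w^+$ is a word of $c$.
\end{itemize}

Fix such a $\phi$. Let $c_m=\phi^m(c_0)$, $m\in\Z$, be the orbit of a separable
class, indexed so that $c_0$ is shortest. If $\|c_{m-1}\|\le\|c_m\|$, then $w^+$
is a word of $c_m$ by $(+)$. So $w^-$ is not, by \eqref{eq:notboth}, and
$\|c_m\|<\|c_{m+1}\|$ by $(-)$. By induction $w^+$ is a word of $c_m$ for all
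$m\ge1$. In the same way $w^-$ is a word of $c_m$ for all $m\le-1$.

If $[A]\in X$ were $\phi$-periodic, then the orbit of a nontrivial class in $A$
would return to $A$ at arbitrarily large positive and negative times. Both $w^+$
and $w^-$ would be words of $L(A)$, contradicting \eqref{eq:notboth}.
\end{proof}

\section{Producing a fully irreducible element}\label{sec:finding}

Let $H<\Out(F_n)$ be fully irreducible. We prove Proposition~\ref{prop:generic}
in three steps, and then deduce Theorem~\ref{thm:main}. For $p\in\beta H$ put
\[
R(p)=\{[A]\in X: L(A)\cap E(p)\ne\emptyset\}.
\]
Equivalently, $[A]\in R(p)$ if $L(A)$ contains a minimal sublamination of
$E(p)$. So $R(p)$ is empty exactly when all minimal sublaminations of $E(p)$
fill. By Lemma~\ref{lem:E}, $R(\theta p\psi)=\psi^{-1}R(p)$.

\paragraph{Step 1:} There is a divergent ultrafilter on $H$.

\medskip
Let $Y$ be a finite set of separable classes. The elements $\phi\in H$ with
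$\phi(Y)\cap Y\ne\emptyset$ form a finite union of cosets of stabilizers of
separable classes. These stabilizers have infinite index, so by
Fact~\ref{fact:neumann} the set $\{\phi\in H:\phi(Y)\cap Y=\emptyset\}$ is
nonempty. These sets decrease as $Y$ increases, so some ultrafilter contains
them all, and it is divergent.

\paragraph{Step 2:} To each $p\in\beta H$ one can assign a finite set
$\C(p)\subset X$ so that:
\begin{itemize}
\item[(a)] $\C(p)$ is nonempty whenever $R(p)$ is nonempty;
\item[(b)] $\C(\theta p\psi)=\psi^{-1}\C(p)$ for all $\theta,\psi\in H$;
\item[(c)] each fiber of the map $p\mapsto\C(p)$ is a Borel set.
\end{itemize}

Define the support of a subset $S\subset X$ to be that of
$\bigcup_{[A]\in S}L(A)$, and say that $S$ fills if this union does. Since
chains of free factor systems have bounded length, every filling set has a
finite filling subset. Let $S(p)$ be the set of $\sqsubset$-minimal elements of
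$R(p)$, and put
\[
\C(p)=\begin{cases}
\supp(S(p)) & \text{if $S(p)$ does not fill,}\\[2pt]
\bigcap\,\{S\subset S(p): S\text{ is finite and fills}\} & \text{if $S(p)$ fills.}
\end{cases}
\]
This is a finite subset of $X$, and (b) is clear.

For (a), suppose that $R(p)\ne\emptyset$ and $\C(p)=\emptyset$. Then $S(p)$ is
nonempty, so it must fill, and finitely many of its finite filling subsets have
empty intersection. Their union $S$ is a finite set that still fills after any
one element is removed. For each $[A]\in S$ choose a minimal lamination
$\Lambda_A\subset L(A)\cap E(p)$. The one member of $\supp(\Lambda_A)$ belongs
to $R(p)$ and is conjugate into $A$, so it equals $[A]$. The laminations
$\Lambda_A$ are therefore distinct, and their union still fills after any one of
them is removed. Since $E(p)$ is thin, this contradicts
Corollary~\ref{cor:allbutone}.

For (c), Fact~\ref{fact:compact}(1) shows that $[A]\in R(p)$ if and only if, for
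each $k$, some word of $L(A)$ of length $k$ is erased by $p$-almost every
$\phi$. This is a closed condition on $p$. The set $X$ is countable, so the
conditions ``$[A]\in S(p)$'', ``$\supp(S(p))\sqsubset\A$'' and
``$[A]\in\C(p)$'' are obtained in turn from these closed conditions by countable
Boolean operations. This proves (c).

\paragraph{Step 3:} There is a divergent $p$ with $R(p)=R(p^{-1})=\emptyset$.

\medskip
The group $H\times H$ acts on $\beta H$ by left and right translation. By Step~1
and compactness, the set of divergent ultrafilters contains a minimal nonempty
closed invariant set $M$. Partition $M$ into the countably many Borel sets
$M_\C=\{p\in M:\C(p)=\C\}$. By (b) the action permutes these sets.

Suppose that $M_\C$ is not meager in $M$. By Fact~\ref{fact:baire} it contains a
nonempty open set $O\subset M$, up to a meager set. The translates of $O$ cover
$M$ by minimality, and finitely many suffice by compactness. So finitely many
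translates of $M_\C$ cover $M$ up to a meager set. Every translate of $M_\C$ is
nonmeager, so it meets one of these, and hence equals it. Thus the $H$-orbit of
the finite set $\C\subset X$ is finite. Since $H$ is fully irreducible,
$\C=\emptyset$.

By (a), then, $R(p)=\emptyset$ for all $p$ outside a meager subset of $M$. The
same argument applies to the minimal set $M^{-1}$, so $R(p^{-1})=\emptyset$ for
all $p$ outside a meager subset of $M$. By Fact~\ref{fact:baire} some $p\in M$
has both properties.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Take $p$ from Step~3. Each of $E(p)$ and $E(p^{-1})$ is thin by
Lemma~\ref{lem:E} and nonempty by Proposition~\ref{prop:expand}, and all of its
minimal sublaminations fill. By Corollary~\ref{cor:allbutone} it has exactly
one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p$, $\Lambda^-$ and $\Lambda^+$ from Proposition~\ref{prop:generic}, and
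let $\theta\in H$. The ultrafilter $\theta p$ is divergent. By
Lemma~\ref{lem:E}, the only minimal sublamination of $E(\theta p)$ is
$\Lambda^-$, and the only one of $E((\theta p)^{-1})=E(p^{-1}\theta^{-1})$ is
$\theta(\Lambda^+)$.

If $\theta(\Lambda^+)\ne\Lambda^-$ for some $\theta\in H$, then
Proposition~\ref{prop:criterion} applied to $\theta p$ gives a fully irreducible
element of $H$.

Otherwise $\theta(\Lambda^+)=\Lambda^-=\Lambda^+$ for all $\theta\in H$, so $H$
preserves a thin, filling, minimal lamination. By Proposition~\ref{prop:stab},
$H$ acts on $X$ with finite stabilizers. The group $H$ is infinite, so by
Fact~\ref{fact:torsion} it contains an element of infinite order. This element
has no periodic point in $X$, and so it is fully irreducible.
\end{proof}

\end{document}
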